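# How many parameters, and how many levels, determine a one-dimensional well with a delta interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle that moves in a constant potential on one side of a delta interaction and in an increasing potential on the other. For every known increasing profile, any four energy levels determine the position of the interface, the height of the step and the strength of the interaction. Three levels are not enough, and we describe the ambiguity that they leave. For the linear profile we also obtain global uniqueness when the origin and unit of energy are unknown. Finally, we prove that the linear, parabolic and exponential models require exactly two, two and three dimensionless parameters, and that the linear profile is the only confining one for which the position of the interface can be scaled away.

## 1. Introduction

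Fernández [1] recently re-examined three solvable models of Savotchenko [2], in which a delta interaction separates a constant potential from a linear, parabolic or exponential one. With the scaling procedure of [3] he reduced six parameters to two, two and three, respectively, and described this as a minimum. A change of units, however, shows only that so many parameters are sufficient. Different values of them might give the same levels, or a better choice of the origin and unit of energy might remove one more.

General algorithms for nondimensionalization [4] find the largest scaling symmetry and leave other redundancies aside. The linear and exponential wells without the delta interaction were solved by Rizzi et al. [5], who treated the direct problem. The closest uniqueness result that we know concerns another system: Rubio, Fernández-Sáez and Morassi [6] identify a crack in a symmetric non-uniform rod, up to reflection, from two frequencies. Our argument in section 3 shares with theirs the idea of following curves in parameter space. We have found no uniqueness or minimality theorem for the wells considered here.

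In section 2 we find the exact number of levels that determines the interface for an arbitrary increasing profile (Theorem 1). In section 3 we treat the linear profile with unknown units (Theorem 2). In section 4 we obtain the minimal number of dimensionless parameters for the other profiles (Theorem 3). Section 5 collects the results and the questions that remain open.

## 2. General model

A particle of mass $m$ moves in the potential $U_0\delta(x)+U(x)$, where $U=U_L$ is constant for $x<0$ and $U=U_R(x)$ for $x>0$. We take a length $L$, put $\mathcal E=\hbar^2/(2mL^2)$, and write

$$q=s+\frac xL,\quad E=A+\mathcal E\lambda,\quad U_L=A+\mathcal E\gamma,\quad U_R=A+\mathcal E w(q),\quad U_0=\mathcal ELg .$$

The Schrödinger equation becomes

$$-\varphi''+v\varphi=\lambda\varphi,\qquad v=\begin{cases}\gamma,&q<s,\\ w(q),&q>s,\end{cases}\qquad \varphi'(s^+)-\varphi'(s^-)=g\varphi(s).\tag{1}$$

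In the notation of [1], $g=2u_0$ and $\lambda=-\delta$. The three examples of that paper are the following.

| $U_R(x)$ | $L$ | $w(q)$ | $s$ |
|---|---|---|---|
| $A+Bx$ | $(\hbar^2/2mB)^{1/3}$ | $q$ | $0$ |
| $A+Bx^2$ | $(\hbar^2/mB)^{1/4}$ | $2q^2$ | $0$ |
| $A+Be^{\beta x}$ | $1/\beta$ | $2e^q$ | $\ln b$, with $b=mB/(\hbar\beta)^2$ |

Let $w$ be any strictly increasing $C^1$ function, bounded or not, on the line or on a right half-line. A *model* is a triple $(s,\gamma,g)$, and its *levels* are the eigenvalues below $\min\{\gamma,w(\infty)\}$. If $\varphi_R$ is the solution that decays at $+\infty$, the levels are the roots of

$$\frac{\varphi_R'(s)}{\varphi_R(s)}=g+\alpha,\qquad \alpha=\sqrt{\gamma-\lambda}>0.\tag{2}$$

By the oscillation theorem the $j$th eigenfunction has $j-1$ nodes, all to the right of $s$. Two models *share* a level if their $j$th levels coincide for the same $j$. The labels of shared levels need not be consecutive.

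The function $h=\varphi_R'^2+(\lambda-w)\varphi_R^2$ is integrable at $+\infty$ and satisfies $h'=-w'\varphi_R^2$. Therefore

$$h(q)=\int_q^\infty w'\varphi_R^2\,dq'>0.\tag{3}$$

**A straight line for each model.** Fix a model. For every $\lambda<\gamma$ let $\varphi(q,\lambda)$, $q\ge s$, be the solution with $\varphi(s)=1$ and $\varphi'(s)=g+\alpha$. At a level it is proportional to $\varphi_R$.

Take two levels $\lambda_-<\lambda_+$ and a point $\tilde s>s$ such that $\varphi(\cdot,\lambda_+)$ has no zero in $[s,\tilde s]$. Sturm comparison gives $\varphi>0$ on the rectangle $[s,\tilde s]\times[\lambda_-,\lambda_+]$. There $\mu=\varphi'/\varphi$ satisfies

$$\partial_q\mu=w-\lambda-\mu^2,\qquad \partial_\lambda\mu=-\frac1{\varphi^2}\Big(\frac1{2\alpha}+\int_s^q\varphi^2dq'\Big)<0 .$$

We may therefore use $\mu$ instead of $\lambda$ as a variable, and define

$$f(q,\mu)=\lambda+\mu^2,\qquad f_k=\partial_\mu^kf,\qquad \nu=f-w(q).$$

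At the interface $f$ is a straight line that encodes the parameters:

$$f(s,\mu)=\gamma-g^2+2g\mu.\tag{4}$$

The derivative with respect to $q$ at fixed $\lambda$ is $D=\partial_q-\nu\,\partial_\mu$. From $Df=-2\mu\nu$ and $Df_{k+1}=\partial_\mu(Df_k)+f_1f_{k+1}$ we obtain

$$\begin{aligned}Df_1&=(f_1-2\mu)f_1-2\nu,\\ Df_2&=(3f_1-2\mu)f_2-4f_1,\\ Df_3&=(4f_1-2\mu)f_3+3f_2(f_2-2),\end{aligned}\tag{5}$$

with $f_1=2g$ and $f_2=f_3=0$ at $q=s$. The profile enters only through $\nu$.

Fix $\lambda$ and $q>s$, and suppose that $\nu>0$ on $[s,q)$. Positive integrating factors turn $f_1,f_2,f_3$ into functions whose derivatives have the signs of $-\nu$, $-f_1$ and $f_2(f_2-2)$, respectively. In particular, $f_1$ changes sign at most once, from positive to negative. Three consequences hold at the point $q$.

- **(i)** If $f_1\ge0$, then $f_2<0$. Indeed, $f_1>0$ on $[s,q)$.
- **(ii)** If $f_2=0$, then $f_3>0$. Indeed, the weighted $f_2$ vanishes at $s$ and at $q$, so it first decreases and then increases. Thus $f_2<0$, and $f_2(f_2-2)>0$, on $(s,q)$.
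- **(iii)** If $g\le0$, then $f_2>0$. Indeed, $f_1<0$ on $(s,q]$.

The assumption $\nu>0$ holds on the whole rectangle. On the edges $\lambda=\lambda_\pm$ it follows from (3), because there $\nu=h/\varphi_R^2$. On the edge $q=s$ it follows because $\nu$ is affine in $\mu$. If $\nu$ vanished somewhere, then at the smallest such $q$ it would have an interior minimum in $\mu$. At that point $f_1=0$ and $f_2\ge0$, contrary to (i).

**Shared levels.** Let $(s,\gamma,g)$ and $(\tilde s,\tilde\gamma,\tilde g)$ be different models with $s\le\tilde s$. At a shared level both eigenfunctions are proportional to $\varphi_R$ on $[\tilde s,\infty)$. They have equally many nodes, so $\varphi_R$ has no zero in $[s,\tilde s]$. By (2), each shared level gives a different intersection of the graph of $f(\tilde s,\cdot)$ with the line

$$\ell(\mu)=\tilde\gamma-\tilde g^2+2\tilde g\mu .$$

If $\tilde s=s$, we have two different lines and at most one intersection. If $\tilde s>s$ and at least two levels are shared, we take the extreme ones as $\lambda_\pm$ and count intersections by Rolle's theorem.

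- By (ii), every zero of $f_2(\tilde s,\cdot)$ is an upward crossing. There is at most one such zero, and hence at most three intersections.
- If $g\le0$, then $f(\tilde s,\cdot)$ is strictly convex by (iii), and there are at most two intersections.
- If $\tilde g\ge0$, every zero of $f_1-2\tilde g$ is a downward crossing by (i). There is at most one such zero, and again at most two intersections.

Three shared levels thus require $s<\tilde s$ and $g>0>\tilde g$. Three different models cannot share the same three levels, because the one with the intermediate interface would need both signs of $g$.

**The exceptional case always occurs.** Let $g>0$, and let $\lambda^{(1)}<\lambda^{(2)}<\lambda^{(3)}$ be any three levels. Let $q_*$ be the first node of the eigenfunction of $\lambda^{(3)}$, and put $\mu_i=\mu(q,\lambda^{(i)})$ for $s\le q<q_*$, so that $\mu_3<\mu_2<\mu_1$. Consider the second divided difference of $f(q,\cdot)$ at these three points.

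For $q$ slightly larger than $s$ we have $f_1>0$, so the divided difference is negative by (i). As $q\to q_*$, $\mu_3\to-\infty$, while $\mu_1$ and $\mu_2$ have distinct finite limits. The divided difference of $\lambda$ then tends to $0$, and that of $f=\lambda+\mu^2$ tends to $1$. Hence at some $\tilde s\in(s,q_*)$ the three points lie on a line $\ell$. This line defines $\tilde\gamma$ and $\tilde g$, and

$$(\mu_i-\tilde g)^2=\tilde\gamma-\lambda^{(i)},\qquad i=1,2,3 .$$

It remains to check that $\mu_3>\tilde g$. By Rolle's theorem, $f_1=2\tilde g$ at some $\xi\in(\mu_3,\mu_2)$, and $f_2$ vanishes to the right of $\xi$. By (ii), $f_2<0$ on $[\mu_3,\xi]$. Since $\partial\lambda/\partial\mu<0$, it follows that

$$2\tilde g<f_1(\tilde s,\mu_3)<2\mu_3 .$$

So (2) holds for $(\tilde s,\tilde\gamma,\tilde g)$ at all three energies, with unchanged numbers of nodes. We have proved the following result.

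**Theorem 1.** *Let $w$ be a known, strictly increasing $C^1$ profile.*

*(a) If $s$ is known, any two levels determine $(\gamma,g)$.*

*(b) Any four levels determine $(s,\gamma,g)$.*

*(c) At most two models share three given levels. If two do, the one with the smaller $s$ has $g>0$ and the other has $g<0$.*

*(d) For every model with $g>0$ and every three of its levels, exactly one other model shares those three levels.*

## 3. First example

For the linear profile we put $s=0$ and $z=-\lambda$. The energies are $E_j=A-\mathcal Ez_j$, where $\mathcal E=(\hbar^2B^2/2m)^{1/3}$ and

$$\frac{\mathrm{Ai}'(z)}{\mathrm{Ai}(z)}=g+\alpha,\qquad \alpha=\sqrt{z+\gamma}.$$

The spectrum depends on the four quantities $(A,\mathcal E,\gamma,g)$. Changing $A$ amounts to moving the interface, so Theorem 1 settles the case of known $\mathcal E$. We now let all four be unknown, and use the abbreviations

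$$c=\gamma+g^2,\qquad \nu=(g+\alpha)^2-z=c+2g\alpha,\qquad R=1+2\alpha\nu=1+2c\alpha+4g\alpha^2 .$$

**Interactions with $g\ge0$.** We first make the label of a level continuous. Let $a_1>a_2>\cdots$ be the zeros of Ai. For $\zeta\le a_1$ let $y(z)$ solve $y''=zy$ with $y(\zeta)=0$ and $y'(\zeta)=1$. By comparison with $\zeta=a_1$, the first maximum of $y$ to the right of $\zeta$ lies at negative $z$. Up to that maximum $\mu=y'/y$ decreases from $+\infty$ to $0$, with

$$\mu_z=z-\mu^2,\qquad \mu_\zeta=y^{-2}.$$

On this interval the equation $\mu=g+\alpha$ has a unique root $z(\zeta;g,\gamma)$ with $\alpha>0$, provided that $\gamma>\gamma_0(\zeta,g)$. Here $-\gamma_0<0$ is the point where $\mu=g$. Since $\gamma_0$ decreases with $\zeta$, the admissible $\zeta$ for a given model form an interval. The $j$th level is $z(a_j;g,\gamma)$. Implicit differentiation gives

$$z_\zeta=\frac{2\alpha}{y^2R}>0,\qquad z_\gamma=-\frac1R,\qquad z_g=-\frac{2\alpha}R.\tag{6}$$

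The quantity $n=z_{\zeta\zeta}/z_\zeta$ does not depend on the origin or unit of energy. A variation $(\dot g,\dot\gamma)$ of the parameters produces $\dot z=X(z)=-(2\alpha\dot g+\dot\gamma)/R$. With primes denoting derivatives with respect to $z$,

$$\dot n=X''z_\zeta,\qquad \dot n_\zeta=X'''z_\zeta^2+X''z_{\zeta\zeta}.\tag{7}$$

Since $R>0$ and $R''=-c/(2\alpha^3)<0$, we have $(1/R)''>0$. Hence $n_\gamma<0$. The two limiting values of $n$ are as follows.

- As $\gamma\downarrow\gamma_0$, $\alpha$ tends to $0$ and remains smooth, with $\alpha_\zeta=1/(y^2R)>0$. Hence $n=\alpha_\zeta/\alpha+\alpha_{\zeta\zeta}/\alpha_\zeta\to+\infty$.
- For large $\gamma$ put $\eta=\gamma^{-1/2}$ and write the equation as $y/y'=\eta/(g\eta+\sqrt{1+\eta^2z})$. Its root is analytic in $(\zeta,\eta)$ and equals $\zeta$ at $\eta=0$. Hence $n\to0$.

For fixed $\zeta$, therefore, each level set of $n$ is a smooth graph $\gamma=\Gamma(g)$ over the whole half-line $g\ge0$.

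Move along such a graph with $\dot g=1$. By (7), $X''=0$ at the current root, where $\alpha=\alpha_0$, say. Write the tangent line to $X(z)$ at that point as $k_0+k_1\alpha^2$. The polynomial

$$P(\alpha)=R\,(k_0+k_1\alpha^2-X)=2\alpha+\Gamma'(g)+(k_0+k_1\alpha^2)R$$

has degree at most four and a triple zero at $\alpha_0$. Its coefficients of $\alpha^4$ and $\alpha^3$ force

$$P=2k_1(\alpha-\alpha_0)^3(2g\alpha+c+6g\alpha_0).$$

Comparing the coefficients of $\alpha^2$ and $\alpha$ gives

$$4gk_0=-k_1(1+6c\alpha_0+24g\alpha_0^2),\qquad 1+ck_0=k_1(3c\alpha_0^2+16g\alpha_0^3).$$

Consequently, at $\alpha=\alpha_0$,

$$k_1=\frac{4g}{c+6c^2\alpha_0+36gc\alpha_0^2+64g^2\alpha_0^3},\qquad X'''=-\frac{3k_1(c+8g\alpha_0)}{2\alpha_0^3R}.$$

So $X'''<0$ for $g>0$, and by (7) $n_\zeta$ decreases strictly along the graph.

Now compare two models with $0\le g\le\tilde g$ and $(g,\gamma)\ne(\tilde g,\tilde\gamma)$ on their common interval of $\zeta$. If $g=\tilde g$, then $n-\tilde n$ has no zero. If $g<\tilde g$, its derivative is positive at every zero, so it has at most one.

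Four shared energies would give four zeros of $(A-\mathcal Ez)-(\tilde A-\tilde{\mathcal E}\tilde z)$. By Rolle's theorem $z_\zeta/\tilde z_\zeta$ would take the value $\tilde{\mathcal E}/\mathcal E$ three times, and $n-\tilde n$ would have two zeros. This is impossible. Four shared energies therefore force $(g,\gamma)=(\tilde g,\tilde\gamma)$, and then also $A=\tilde A$ and $\mathcal E=\tilde{\mathcal E}$.

**The sign condition is necessary.** At a level, $\nu>0$ by (3), and the last two formulas in (6) hold for either sign of $g$. The Jacobian of four energies with respect to $(A,\mathcal E,\gamma,g)$ is then a nonzero constant times

$$\frac{\mathcal E^2}{\prod_j R_j}\det\big(1,\alpha_j,R_j,\alpha_j^2R_j\big)=\frac{8\mathcal E^2}{\prod_j R_j}\;g\Big(c+2g\sum_j\alpha_j\Big)\prod_{i<k}(\alpha_k-\alpha_i).\tag{8}$$

It changes sign at $g=0$. A continuous injective map of a ball in $\mathbb R^4$ into $\mathbb R^4$ has constant local degree. So four energies fail to determine the parameters in every neighbourhood of a model with $g=0$.

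**A bound for either sign.** For a model with at least one level we have $c>0$. For $g<0$ this follows from $\nu>0$, and for $g\ge0$ from $\gamma>0$. Since $\nu$ is affine in $\alpha$, $K=R/(2\alpha)$ is positive between the lowest level and the threshold $\alpha=0$.

The function $F=\mathrm{Ai}'-(g+\alpha)\mathrm{Ai}$ vanishes exactly at the levels and satisfies $F'=-K\,\mathrm{Ai}-(g+\alpha)F$. Differentiating again and eliminating Ai, we find that $Y=F/\sqrt K$ obeys

$$\frac{d^2Y}{dE^2}=\frac{Q}{\mathcal E^2}Y,\qquad Q=z-\frac1\alpha+(g+\alpha)\frac{K'}K+\frac34\Big(\frac{K'}K\Big)^2-\frac{K''}{2K}.$$

The function $Q$ is rational in $\alpha$, and has the following poles.

- At $\alpha=0$ it has a pole of order four, with $Q\sim-3/(16\alpha^4)$.
- At the two or fewer roots of $R$ it has poles of order at most two.
- At infinity it has a double pole, with $Q=z+O(1/\alpha)$.

Consider two different parameter sets with a shared energy, and put $\Delta=Q/\mathcal E^2-\tilde Q/\tilde{\mathcal E}^2$. This function is not identically zero. If $U_L\neq\tilde U_L$, it diverges at the lower threshold. If $U_L=\tilde U_L$ and $\Delta\equiv0$, the limit $E\to-\infty$ gives $\mathcal E=\tilde{\mathcal E}$ and $A=\tilde A$. Then $\gamma=\tilde\gamma$, and the shared energy gives $g=\tilde g$.

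Between two shared energies $Y$ and $\tilde Y$ have equally many zeros. By Sturm comparison, $\Delta$ must change sign there.

To count the zeros of $\Delta$, note that $\mathcal E\alpha^2-\tilde{\mathcal E}\tilde\alpha^2=U_L-\tilde U_L$. Thus $\alpha$ and $\tilde\alpha$ are rational functions of degree at most two of the variable $t=\sqrt{\mathcal E}\,\alpha+\sqrt{\tilde{\mathcal E}}\,\tilde\alpha$, which is monotone in $E$. Their only possible poles are $t=0$ and $t=\infty$. It follows that $\Delta$ is rational in $t$, of degree at most $16+16+4=36$. At most 37 energies can therefore be shared.

**Theorem 2.** *For the linear profile, let $(A,\mathcal E,\gamma,g)$ all be unknown.*

*(a) Among models with $g\ge0$, any four energies determine these four quantities. Equivalently, two gap ratios of four levels determine $(\gamma,g)$.*

*(b) If both signs of $g$ are allowed, four energies are not always enough, but any 38 are.*

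The number in (a) is optimal, because no continuous map of an open subset of $\mathbb R^4$ into $\mathbb R^3$ is injective.

## 4. Other examples

Theorem 1 applies directly to the remaining models of [1]. For the parabolic one, any two roots $\delta_j$ determine $(u_0,\gamma)$. For the exponential one, any four determine $(u_0,\gamma,b)$. If $u_0>0$, any three of these roots are reproduced by exactly one other exponential model, which has $u_0<0$ and a larger $b$.

We now ask whether another origin and unit of energy could remove a parameter. The gap ratios $(\lambda_j-\lambda_i)/(\lambda_k-\lambda_i)$ do not depend on that choice. We call $p$ parameters *essential* if $p$ gap ratios of some $p+2$ levels have a nonzero Jacobian at some point.

The ratios are then locally injective. By invariance of domain, they cannot be functions of fewer than $p$ continuous combinations of the parameters. For the linear profile, (8) shows that $(\gamma,g)$ are essential, while $s$ is removed by a shift of the energy.

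Let $w(\infty)=\infty$. Differentiation of (2) gives

$$K_j\,d\lambda_j=dg+\frac{d\gamma}{2\alpha_j}+\big(\gamma-w(s)+g^2+2g\alpha_j\big)ds,\qquad K_j=\frac1{2\alpha_j}+\frac{\int_s^\infty\varphi_R^2\,dq}{\varphi_R(s)^2}.$$

The Jacobian of the ratios is nonzero exactly when the vectors $(1)_j$, $(\lambda_j)_j$ and the derivatives of $(\lambda_j)_j$ with respect to the parameters are linearly independent. For $g\ne0$ this means that the determinant with rows

$$(K_j,\ \lambda_jK_j,\ 1,\ 1/\alpha_j,\ \alpha_j)\tag{9}$$

is nonzero. We use five levels for $(s,\gamma,g)$. For $(\gamma,g)$ at fixed $s$ we use four levels and omit the last column.

Let $\Lambda_j$ and $\chi_j$ be the eigenvalues and normalized eigenfunctions of $-d^2/dq^2+w$ on $(s,\infty)$ with $\chi_j(s)=0$. Put $\rho_j=\chi_j'(s)^2$. Take $\gamma$ above the chosen $\Lambda_j$ and let $g\to+\infty$. By (2), $\lambda_j\to\Lambda_j$ and $K_j/g^2\to1/\rho_j$. After division by $g^4$, the determinant tends to the one with rows

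$$(1/\rho_j,\ \Lambda_j/\rho_j,\ 1,\ 1/\alpha_j,\ \alpha_j),\qquad \alpha_j=\sqrt{\gamma-\Lambda_j}.$$

Expanding along the columns that contain $\alpha_j$, we obtain

$$\sum_{i<k}\pm C_{ik}\frac{\Lambda_i-\Lambda_k}{\alpha_i\alpha_k}\quad\text{(five levels)},\qquad \sum_i\pm\frac{C_i}{\alpha_i}\quad\text{(four levels)}.$$

The coefficients $C$ are the $3\times3$ minors of the first three columns and do not depend on $\gamma$. In each sum the functions of $\gamma$ that multiply them have different sets of branch points, so they are linearly independent. The limit is thus nonzero for some $\gamma$ unless all the minors vanish. Hence the parameters are essential unless all the points $(\Lambda_j,\rho_j)$, $j\ge1$, lie on one straight line.

To examine this possibility, apply (3) to $\chi_j$. The function $h$ is positive and decreasing, and $h(s)=\rho_j$. Integration by parts gives

$$\int_s^\infty h\,dq=2\int_s^\infty\chi_j'^2\,dq\le2\big(\Lambda_j-w(s)\big).$$

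For any $T>0$ we also have $h\ge\rho_j-\max_{[s,s+T]}w'$ on $[s,s+T]$. Thus $\limsup\rho_j/\Lambda_j\le2/T$ for every $T$, that is, $\rho_j=o(\Lambda_j)$. The straight line can only be horizontal.

Suppose first that $w'\to\infty$, as in the parabolic and exponential models. The inequality $(\Lambda_j-w)\chi_j^2\le h\le\rho_j$ shows that $\chi_j\to0$ uniformly on bounded intervals. Then $\rho_j=\int w'\chi_j^2\,dq\to\infty$, and a horizontal line is excluded for every $s$.

For a general profile, suppose that $\rho_j=\rho(s)$ is independent of $j$ for every $s$. We use two classical facts [7, 8] about the spectral function $\sigma_s(\Lambda)=\sum_{\Lambda_j\le\Lambda}\rho_j$ of a half-line Dirichlet problem. First, $\sigma_s(\Lambda)\sim2\Lambda^{3/2}/(3\pi)$ as $\Lambda\to\infty$. Second, $\sigma_s$ determines the potential $x\mapsto w(s+x)$, $x\ge0$.

Since $d\Lambda_j/ds=\rho_j$, moving the endpoint from $s_0$ to $s$ shifts all the eigenvalues by the same amount $l(s)=\int_{s_0}^s\rho$. Hence

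$$\sigma_s(\Lambda)=\frac{\rho(s)}{\rho(s_0)}\,\sigma_{s_0}\big(\Lambda-l(s)\big).$$

The first fact makes $\rho$ constant. The second then gives $w(s+x)=w(s_0+x)+\rho\,(s-s_0)$, and setting $x=0$ shows that $w$ is linear. We have proved the following result.

**Theorem 3.** *Let $w$ be strictly increasing and $C^1$, with $w(\infty)=\infty$.*

*(a) The three parameters $(s,\gamma,g)$ are essential if and only if $w$ is not a polynomial of degree one.*

*(b) If $w$ is linear, or if $w'\to\infty$, the two parameters $(\gamma,g)$ are essential for every fixed $s$.*

*In particular, the linear, parabolic and exponential models of [1, 2] have exactly two, two and three essential dimensionless parameters.*

## 5. Conclusions

The parameter counts found in [1] by scaling are now proved to be minimal for every choice of the origin and unit of energy. The dimensionless parameters are also determined globally by a few dimensionless levels: two for the linear and parabolic models, and four for the exponential one. The four-level theorem does not require exact solvability and holds for every increasing profile. It is sharp, because every repulsive interface can be imitated on any three levels by exactly one attractive interface.

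Two questions remain open when the unit of energy is unknown. For the linear profile with an interaction of unknown sign, we have shown only that the optimal number of levels lies between 5 and 38. For the parabolic and exponential profiles, we have proved that the gap ratios determine the parameters locally near suitable points, but not globally.
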